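# Exponential ergodicity of Lévy driven SDE from topological irreducibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Estimation theory for Lévy driven stochastic differential equations presupposes exponential ergodicity, and the hard part of checking this hypothesis is the local Doeblin condition. We show that, for smooth equations in any dimension, this condition follows from topological irreducibility once the drift has nonzero Brouwer degree on some ball, as every inward-pointing drift does. The noise may be multiplicative, degenerate and of infinite variation, and the Lévy measure may be purely atomic. We assume no ellipticity, no bracket condition and no density or lower bound for the Lévy measure. We do assume that the jump maps are locally invertible and that the small jumps satisfy a balance condition, which covers all finite-variation and stable-like Lévy measures and all symmetric ones of index less than two. Given a Lyapunov function, irreducibility is then necessary and sufficient for exponential ergodicity with an invariant law of full support. As an application, convergence of moments of the Gaussian quasi-likelihood estimator is obtained in every dimension under explicit conditions.

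## 1. Introduction

We study the Markov process $X$ in $\mathbb R^d$ that solves

$$dX_t=a(X_t)\,dt+b(X_t)\,dW_t+c(X_{t-})\,dJ_t. \tag{1.1}$$

Here:

- the coefficients $a$, $b=(b_1,\dots,b_{r'})$ and $c=(c_1,\dots,c_{r''})$ are of class $C^\infty$, and the matrices $b$ and $c$ may have any rank;
- $W$ is a standard Wiener process in $\mathbb R^{r'}$;
- $J$ is an independent Lévy process in $\mathbb R^{r''}$ with Lévy measure $\nu$, jump measure $\mathsf N$ and decomposition
$$J_t=\int_0^t\!\int_{|z|\le1}z\,\tilde{\mathsf N}(ds,dz)+\int_0^t\!\int_{|z|>1}z\,\mathsf N(ds,dz).$$

The transition kernel is denoted by $P_t$. Our aim is to decide when there are a probability measure $\pi$, a weight $V\ge1$ and a rate $\lambda>0$ such that

$$\|P_t(x,\cdot)-\pi\|_V\le Ce^{-\lambda t}V(x),\qquad x\in\mathbb R^d,\ t\ge0. \tag{1.2}$$

Masuda [17] proved, under (1.2), that the Gaussian quasi-likelihood estimator for (1.1) is asymptotically normal with convergence of all moments. His estimator needs no specification of $\nu$, and his theorem holds in every dimension. His criterion for (1.2), however, is one-dimensional, and in the pure-jump case it requires $\nu$ to have a component with a smooth density. He singled out nonlinear coefficients with noise of infinite variation as the difficult case. Later work on efficient estimation, such as [10, 21], again takes ergodicity as a hypothesis.

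A proof of (1.2) usually has three parts: a Lyapunov function, topological irreducibility, and a smoothing property of $P_t$. The criteria known to us secure the third part by a separate nondegeneracy assumption. For diffusions this is Hörmander's bracket condition at an accessible point; see Arnold and Kliemann [1] and Mattingly, Stuart and Higham [18]. For jump processes, Masuda [16] assumed a bounded transition density. The Malliavin calculi of [6, 22] provide one when $\nu$ is smooth or its small jumps are intense enough. Coupling methods [3, 14, 15] rest on an overlap between $\nu$ and its translates, and [4] treats kinetic equations with stable noise. Nersesyan and Raquépas [19] allow degenerate additive compound Poisson noise, but require a positive jump density and solid controllability.

The closest earlier result is due to Kulik [12], who needs no regularity of $\nu$. For pure-jump equations he derived the local Doeblin condition from irreducibility together with the assumption that a certain random subspace is full with positive probability. His argument differentiates the solution with respect to the jump times, and it applies when the noise is additive or of finite variation.

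We prove that the third part is redundant. For a drift of nonzero degree, smoothing is a consequence of irreducibility (Theorem 2.5). We have not found this statement in the literature even for diffusions. There are two steps.

The first step is a regularity theorem for multiplicative noise of infinite variation with singular Lévy measure (Theorem 3.1). Perturbing time is an idea of Carlen and Pardoux [8], Nourdin and Simon [20] and Kulik [12]. Here we change the clock of the whole noise, Wiener part included. This transformation is in general singular on path space, but at any finite resolution the law of $X$ depends analytically on it. We play that analyticity against an oscillatory integral, in the spirit of the interpolation arguments of [2, 9].

The second step shows that the nondegeneracy needed in the first is automatic. The directions in which it fails form a vector bundle orthogonal to the drift, and the degree forbids such a bundle. Topological obstructions were used in deterministic control theory by Sussmann and Jurdjevic [23] and by Cannarsa and Sigalotti [7], who also obtain constant rank from semicontinuity and approximate controllability. For switched vector fields, Benaïm, Hurth and Strickler [5] used an equilibrium to weaken, though not to remove, the bracket condition.

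Section 2 contains the assumptions and the results. Section 3 proves the regularity theorem, and Section 4 the main theorem. Section 5 gives a criterion for irreducibility and derives the explicit corollaries.

We use the following notation.

- $\partial v$ is the Jacobian matrix of a vector field $v$, and $v$ also stands for the operator $v\cdot\nabla$.
- $\|\mu\|_V=\int V\,d|\mu|$, and $\|\mu\|_1$ is the total variation norm.
- $\operatorname{ov}(\mu,\mu')$ is the total mass of $\mu\wedge\mu'$.
- $C$ is a constant that may change from one occurrence to the next.
- $O(R^{-\infty})$ means $O(R^{-p})$ for every $p$.

## 2. Exponential ergodicity

Throughout, $X$ is assumed not to explode from any starting point. This is automatic under Assumption 2.4 below. We use two standard facts; see Kunita [13, Chapters 3 and 4] and [6].

**(S1)** The solution of a non-explosive equation with smooth coefficients is continuous in its starting point, in probability and uniformly on bounded time intervals. In particular, $x\mapsto P_t(x,O)$ is lower semicontinuous for open $O$.

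**(S2)** Suppose that the jumps of $J$ are bounded and that the coefficients are bounded together with all their derivatives in the state and in a parameter. Then the solution is smooth in the starting point and the parameter, its derivatives have moments of all orders, and the backward Kolmogorov equation holds. The smoothness and the moment bounds extend to linearized equations with bounded smooth source terms.

### 2.1. Assumptions

For $0<\delta\le1$ put $m_\delta=\int_{\delta<|z|\le1}z\,\nu(dz)$.

**Assumption 2.1 (Small jumps).** There are $\gamma\in(0,2)$ and a bounded function $\delta\mapsto m(\delta)\in\mathbb R^{r''}$ such that $\int_{|z|\le1}|z|^\gamma\nu(dz)<\infty$ and, for all small $\delta$,

$$|\zeta\cdot(m_\delta-m(\delta))|^2\le C\delta^{-\gamma}\int_{|z|\le\delta}(\zeta\cdot z)^2\nu(dz),\qquad \zeta\in\mathbb R^{r''}. \tag{2.1}$$

Let $M$ be the compact set of limit points of $m(\delta)$ as $\delta\to0$. Define the Stratonovich drift and the *effective drifts* by

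$$a^\circ=a-\tfrac12\sum_j(\partial b_j)b_j,\qquad f_m=a^\circ-cm,\quad m\in M.$$

If $\nu$ is symmetric, one can take $M=\{0\}$. If $J$ has finite variation, one can take $M=\{\lim_{\delta\to0} m_\delta\}$, and then $f_m$ is the Stratonovich drift between the jumps.

**Assumption 2.2 (Invertible jumps).** There is $r_0\in(0,\infty]$ such that, for each $x$, the matrix $I+\partial_x(c(x)z)$ is invertible for $\nu$-almost every $z$ with $|z|\le r_0$.

This holds with a small $r_0$ if $\partial c$ is bounded. It holds with $r_0=\infty$ if $c$ is constant or $\nu$ is absolutely continuous.

Let $X^\circ$ solve (1.1) with the jumps of $J$ larger than $r_0$ deleted. On any bounded time interval, $X=X^\circ$ on an event of positive probability that is independent of $X^\circ$. Hence $X^\circ$ does not explode.

A point $y$ is *accessible* if, for every $x$ and every neighbourhood $O$ of $y$, one has $P_t(x,O)>0$ for some $t\ge0$. The process is *irreducible* if all points are accessible. Let $D$ be the set of points accessible for $X^\circ$. These points are also accessible for $X$.

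**Assumption 2.3 (Accessible equilibrium).** For each $m\in M$ there is a closed ball $\mathbb B\subset D$ such that $f_m$ has no zero on $\partial\mathbb B$ and has nonzero Brouwer degree on $\mathbb B$.

The degree is nonzero if $f_m$ points into $\mathbb B$ along $\partial\mathbb B$. It is also nonzero if $\mathbb B$ is a small ball around a zero at which $\partial f_m$ is invertible.

The generator of $X$ is

$$\mathcal A\varphi=a^\circ\cdot\nabla\varphi+\tfrac12\sum_jb_j^2\varphi+\int\{\varphi(\cdot+cz)-\varphi-\mathbf 1_{|z|\le1}\,cz\cdot\nabla\varphi\}\,\nu(dz).$$

**Assumption 2.4 (Lyapunov function).** There is a $C^2$ function $V\ge1$, tending to infinity at infinity, such that $\int_{|z|>1}V(x+c(x)z)\,\nu(dz)$ is locally bounded and $\mathcal AV\le-\kappa V+\kappa'$ for some $\kappa,\kappa'>0$.

### 2.2. Main results

**Theorem 2.5.** *Suppose Assumptions 2.1, 2.2 and 2.3.*

*(a) The local Doeblin condition holds: for every compact set $K$ there is $t>0$ with*
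$$\inf_{x,y\in K}\operatorname{ov}\big(P_t(x,\cdot),P_t(y,\cdot)\big)>0.$$

*(b) If Assumption 2.4 also holds, then $X$ has a unique invariant probability measure $\pi$, and (1.2) holds.*

**Corollary 2.6.** *Suppose Assumptions 2.1 and 2.4, and Assumption 2.2 with $r_0=\infty$. Suppose that each $f_m$, $m\in M$, has nonzero degree on some closed ball. Then (1.2) holds with $\operatorname{supp}\pi=\mathbb R^d$ if and only if $X$ is irreducible.*

Assumptions 2.1 and 2.2 are trivially satisfied when $\nu=0$. Thus an irreducible diffusion with a Lyapunov function is exponentially ergodic as soon as its Stratonovich drift has a nondegenerate zero, or points inward on some sphere.

Irreducibility can often be read off the coefficients. We say that the noise *pushes in the direction $e\ne0$ at $x$* if at least one of the following holds:

- (i) $b(x)^\top e\ne0$;
- (ii) $\int_{|z|\le1}|e\cdot c(x)z|\,\nu(dz)=\infty$;
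- (iii) there are nonzero $z_k\in\operatorname{supp}\nu$ with $z_k\to0$ and $\inf_k\, e\cdot c(x)z_k/|z_k|>0$.

**Corollary 2.7.** *Suppose Assumption 2.1. Let $b,c,\partial b,\partial c$ be bounded, and let the noise push in every direction at every point. Suppose that, for some $q>0$,*
$$\limsup_{|x|\to\infty}\frac{x\cdot a(x)}{|x|^2}<0,\qquad\int_{|z|>1}|z|^q\,\nu(dz)<\infty.$$
*Then (1.2) holds with $V(x)=(1+|x|^2)^{q/2}$.*

In the statistical model of [17] the coefficients depend on a parameter with true value $\vartheta_0$. The process is observed at the times $jh_n$, $0\le j\le n$, where $nh_n\to\infty$ and $nh_n^2\to0$. Let $\hat\vartheta_n$ be the Gaussian quasi maximum likelihood estimator and $\Sigma_0$ the covariance matrix defined in [17, Section 2.2].

**Corollary 2.8.** *Suppose the moment, smoothness, identifiability and nondegeneracy conditions [17, Assumptions 2.1, 2.2, 2.4, 2.5]. Suppose that the true equation satisfies the hypotheses of Corollary 2.7 and that $X_0$ has moments of all orders. Then, in any dimension,*
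$$E\big[\varphi\big(\sqrt{nh_n}(\hat\vartheta_n-\vartheta_0)\big)\big]\to\int\varphi\,d\mathcal N(0,\Sigma_0)$$
*for every continuous $\varphi$ of at most polynomial growth.*

### 2.3. Discussion

#### 2.3.1. On the condition on the small jumps

Assumption 2.1 holds in the following cases.

1. *Finite variation.* Take $m(\delta)=m_\delta$ and $\gamma=1$.

2. *Blumenthal–Getoor index less than two, with $m_\delta$ bounded.* Again take $m(\delta)=m_\delta$. This includes every such $\nu$ that is symmetric near the origin. An example is the measure with mass $2^{3k!/2}$ at each of the points $\pm2^{-k!}$, $k\ge1$. It is atomic, has infinite variation, and satisfies no lower bound $\int_{|z|\le\delta}z^2\nu(dz)\ge\delta^p$.

3. *Stable-like measures with arbitrary skewness.* Let $\nu$ be comparable on the unit ball to $\varpi(de)\,r^{-1-\alpha}dr$ in polar coordinates, where $1\le\alpha<2$ and $\varpi$ is any finite measure on the sphere. Put $s(\zeta)=\int(\zeta\cdot e)^2\varpi(de)$. Then
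$$|\zeta\cdot m_\delta|^2\le Cs(\zeta)\,\delta^{2-2\alpha}\log^2(1/\delta),\qquad\int_{|z|\le\delta}(\zeta\cdot z)^2\nu(dz)\ge C^{-1}s(\zeta)\,\delta^{2-\alpha}.$$
So (2.1) holds with $m(\delta)=0$ and any $\gamma\in(\alpha,2)$.

4. *Finite sums* of measures that satisfy the assumption.

Two classes are left out: measures of index two, and certain irregular skewed measures of infinite variation. We do not know whether Theorem 2.5 extends to them. Our proof also needs more smoothness of the coefficients than the criteria in [12, 17], and it gives no explicit value of $\lambda$.

#### 2.3.2. On the degree condition

This condition cannot be dropped. Let $d=1$, $b=0$, $a(x)=-x/2$ and $c(x)=(-x/2,\,1)$. Let $\nu$ have unit masses at $(1,0)$, $(0,1)$ and $(0,-1)$. Then $f_m\equiv0$, and $X$ moves only by jumping from $x$ to $x/2$, $x+1$ or $x-1$.

The process is irreducible, its jumps are invertible, and $V(x)=1+x^2$ satisfies $\mathcal AV=2-\frac34x^2$. However, $P_t(0,\cdot)$ is carried by the rationals and $P_t(\sqrt2,\cdot)$ by the irrationals. So (1.2) fails.

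#### 2.3.3. A degenerate example

Consider the kinetic equation with state-dependent noise

$$dy_t=v_t\,dt,\qquad dv_t=-\{\nabla\Psi(y_t)+v_t\}\,dt+b(y_t,v_t)\,dW_t+c(y_{t-},v_{t-})\,dJ_t .$$

Let $\Psi\ge0$ be smooth with $y\cdot\nabla\Psi\ge C^{-1}(\Psi+|y|^2)-C$. Let $b,c,\partial b,\partial c$ be bounded, and let the noise push in every velocity direction at every point. Let $\nu$ satisfy Assumption 2.1 and have a finite second moment.

Then $D$ is the whole space by Proposition 5.1(b) below. The linear homotopy from $f_m$ to $(y,v)\mapsto(v,-y)$ has a bounded set of zeros, so $f_m$ has degree one on large balls. For small $\epsilon>0$, the function $V=C+\Psi(y)+|v|^2/2+\epsilon\,y\cdot v$ satisfies Assumption 2.4. Hence (1.2) holds.

## 3. Regularization by a change of clock

This section uses only Assumption 2.1. Fix $T>0$ and a smooth function $k=(k_1,\dots,k_n)$ on $[0,T]$ with $\int_0^Tk(t)\,dt=0$. Put $v_0=a^\circ$ and $v_l=c_l$ for $1\le l\le r''$. Define $\Gamma=(\Gamma^{il})_{1\le i\le n,\,0\le l\le r''}$ by $\Gamma_0=0$ and

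$$d\Gamma^{il}_t=\{\partial a^\circ(X_t)\Gamma^{il}_t+k_i(t)v_l(X_t)\}\,dt+\sum_j\partial b_j(X_t)\Gamma^{il}_t\circ dW^j_t+\sum_j\partial c_j(X_{t-})\Gamma^{il}_{t-}\,dJ^j_t. \tag{3.1}$$

For an array $g=(g^{il})$ of vectors in $\mathbb R^d$, let $g[m]$ be the $d\times n$ matrix with columns $g^{i0}-\sum_{l\ge1}m^{(l)}g^{il}$. Since $M$ is compact, the set

$$\mathcal O=\{g:\ \operatorname{rank}g[m]=d\text{ for every }m\in M\}$$

is open.

**Theorem 3.1.** *Let $\chi\in C_c^\infty(\mathbb R^d\times\mathcal O)$ take values in $[0,1]$, and put*
$$Q(x,A)=E_x[\chi(X_T,\Gamma_T)\mathbf 1_A(X_T)].$$
*Then $Q(x,\cdot)$ is absolutely continuous, and $x\mapsto Q(x,\cdot)$ is continuous in total variation.*

We shall estimate the Fourier transform of $Q(x,\cdot)$ at a large frequency $R$. A change of the clock of the noise by a relative amount much smaller than $R^{-\gamma/2}$ is hardly felt by the law at this frequency. A change much larger than $R^{-1}$ moves each path by many wavelengths. Since $\gamma<2$, both can hold at once.

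### 3.1. Localization and rescaling

Multiply $a^\circ,b,c$ by a cutoff equal to one on a large ball, and delete the jumps exceeding a large constant. By (S1), this leaves $(X,\Gamma)$ unchanged on $[0,T]$ with probability close to one, uniformly for $x$ in a compact set. Both conclusions of the theorem pass to locally uniform limits in total variation. We may therefore assume that $a^\circ,b,c$ and $\nu$ have compact supports.

Let $\xi\in\mathbb R^d$ with $R=|\xi|$ large. The process $(X,\Gamma/R)$ takes values in a Euclidean space of some dimension $d'$, whose points we write as $y=(x,g)$. Multiply all the coefficients of its equation by a fixed smooth cutoff in $g$ that equals one for $|g|\le2$. The resulting equation has the form

$$dY_t=U(t,Y_t)\,dt+\sum_jB_j(Y_t)\circ dW^j_t+G(Y_{t-})\,dJ_t .$$

The coefficients $B_j$ and $G$ do not depend on $R$. The drift $U$ depends on $R$ only through the source terms $R^{-1}k_iv_l$. All coefficients are supported in a fixed compact set, and their derivatives are bounded uniformly in $R\ge1$.

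Fix $\rho\in(0,1]$ such that $\|\partial_y(G(y)z)\|\le1/2$ for $|z|\le\rho$. Put $\Lambda=\nu(|z|>\rho)$, and let $N$ be the number of jumps of $J$ larger than $\rho$ in $[0,T]$. The main task is to prove that, for each integer $\ell\ge0$,

$$\sup_x\big|E_x\big[\mathbf 1_{\{N=\ell\}}\,\chi(X_T,\Gamma_T)\,e^{i\xi\cdot X_T}\big]\big|=O(R^{-\infty}). \tag{3.2}$$

Choose $\eta>0$ with $(1+\eta)\gamma/2\le1-2\eta$, and set

$$\Xi=R^{1+\eta},\qquad\varepsilon=R^{-1+\eta},\qquad\delta=\epsilon_0/\Xi,\qquad m=m(\delta).$$

The constant $\epsilon_0\in(0,1]$ is fixed in the proof of Lemma 3.2. Note that

$$\varepsilon\,\Xi^{\gamma/2}\le R^{-\eta},\qquad\varepsilon R=R^\eta. \tag{3.3}$$

Write $\tau_zw(y)=w(y+G(y)z)$ and $G_zw=(Gz)\cdot\nabla w$. Define

$$\mathcal J=\int_{|z|\le\rho}(\tau_z-1-G_z)\,\nu(dz)+G_{m-m_\rho},\qquad\mathcal S=\tfrac12\sum_jB_j^2+\mathcal J,\qquad\mathcal T=\int_{|z|>\rho}\tau_z\,\nu(dz).$$

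Put $U_m=U-Gm$. For $\theta\in\mathbb C^n$, $\sigma\in\mathbb C$ and $u\in[0,T]$, let

$$L_\theta(u)=U_m(u)\cdot\nabla+\lambda_\theta(u)\,(\mathcal S+\sigma\mathcal T-\Lambda),\qquad\lambda_\theta(u)=1+\theta\cdot k(u).$$

For $\theta=0$ and $\sigma=1$ this is the generator of $Y$. In the rest of the section, constants do not depend on $x,\xi,u,\theta$ or $\sigma$.

### 3.2. An energy estimate

Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to the complex space $L^2(\mathbb R^{d'})$. Let $\mathcal H$ be the subspace of functions whose Fourier transform is supported in the ball of radius $\Xi$. For $w\in\mathcal H$ we have

$$\|\nabla^pw\|\le C_p\Xi^p\|w\|,\qquad\|w\|_\infty\le C\Xi^{d'/2}\|w\|. \tag{3.4}$$

**Lemma 3.2.** *For $R$ large, $|\sigma|\le\Xi^{-d'/2}$ and complex $\theta$ with $|\theta|\le\Xi^{-\gamma/2}$,*
$$\operatorname{Re}\langle L_\theta(u)w,w\rangle\le C\|w\|^2,\qquad w\in\mathcal H.$$

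*Proof.* Put
$$\mathcal E=\sum_j\|B_jw\|^2+\int_{|z|\le\rho}\|(\tau_z-1)w\|^2\,\nu(dz).$$

*The real part of $\mathcal S$.* Integration by parts gives

$$\langle B_j^2w,w\rangle=-\|B_jw\|^2-\langle B_jw,(\operatorname{div}B_j)w\rangle. \tag{3.5}$$

For $|z|\le\rho$, the map $y\mapsto y+G(y)z$ is a diffeomorphism. The Jacobian determinant of its inverse is $1-\operatorname{div}(Gz)+O(|z|^2)$, uniformly in $y$. We also have

$$2\operatorname{Re}\langle(\tau_z-1)w,w\rangle=\|\tau_zw\|^2-\|w\|^2-\|(\tau_z-1)w\|^2,\qquad 2\operatorname{Re}\langle G_zw,w\rangle=-\int\operatorname{div}(Gz)\,|w|^2.$$

It follows that

$$2\operatorname{Re}\langle(\tau_z-1-G_z)w,w\rangle=-\|(\tau_z-1)w\|^2+O(|z|^2)\|w\|^2.$$

Since $m$ is bounded, we obtain

$$\operatorname{Re}\langle\mathcal Sw,w\rangle\le-\tfrac14\mathcal E+C\|w\|^2. \tag{3.6}$$

*Jumps smaller than $\delta$.* Let $\bar G$ be the convolution of $G$ with a Schwartz mollifier at scale $1/\Xi$ whose Fourier transform is supported in the ball of radius $\Xi$. Then $\|G-\bar G\|_\infty\le C/\Xi$ and $\|\partial\bar G\|_\infty\le C$. The Fourier transform of $\bar G_zw$ is supported in the ball of radius $2\Xi$. Comparing $G_zw$ with $\bar G_zw$ and using (3.4), we get

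$$\|\nabla G_zw\|\le2\Xi\|G_zw\|+C|z|\,\Xi\,\|w\|. \tag{3.7}$$

Let $|z|\le\delta$ and $y_s=y+sG(y)z$. By Taylor's formula,

$$(\tau_z-1-G_z)w(y)=\int_0^1(1-s)\,\nabla^2w(y_s)[G(y)z,G(y)z]\,ds.$$

The second derivative in the integrand differs from $G(y)z\cdot\nabla(G_zw)(y_s)$ by at most

$$C|z|^3|\nabla^2w(y_s)|+C|z|^2|\nabla w(y_s)|.$$

The maps $y\mapsto y_s$ are diffeomorphisms with Jacobian determinants bounded below. Hence (3.4), (3.7) and $|z|\Xi\le1$ give

$$\|(\tau_z-1-G_z)w\|\le C_1|z|\,\Xi\,\|G_zw\|+C|z|^2\,\Xi\,\|w\|, \tag{3.8}$$

where $C_1\ge1$ depends only on $G$. Take $\epsilon_0=1/(2C_1)$. Then (3.8) implies

$$\|G_zw\|\le2\|(\tau_z-1)w\|+C|z|\,\|w\|,$$

and therefore

$$\int_{|z|\le\delta}\|G_zw\|^2\,\nu(dz)\le C(\mathcal E+\|w\|^2). \tag{3.9}$$

*The imaginary part of $\mathcal S$.* For $R$ large we have $\delta<\rho$, and

$$\mathcal J=\int_{\delta<|z|\le\rho}(\tau_z-1)\,\nu(dz)+\int_{|z|\le\delta}(\tau_z-1-G_z)\,\nu(dz)+G_{m-m_\delta}.$$

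Assumption 2.1 gives $\nu(|z|>\delta)\le C\delta^{-\gamma}$ and $\int_{|z|\le\delta}|z|^2\nu(dz)\le C\delta^{2-\gamma}$. We apply each of the three terms to $w$.

- By the Cauchy–Schwarz inequality, the first has norm at most $C\Xi^{\gamma/2}\mathcal E^{1/2}$.
- By (3.8) and (3.9), the second has norm at most $C\Xi^{\gamma/2}(\mathcal E+\|w\|^2)^{1/2}+C\Xi^{\gamma-1}\|w\|$.
- For the third, use (2.1) with $\zeta$ equal to the real and imaginary parts of $G(y)^\top\nabla w(y)$, and integrate in $y$. By (3.9), its norm is at most $C\Xi^{\gamma/2}(\mathcal E+\|w\|^2)^{1/2}$.

Since $\gamma-1\le\gamma/2$, these bounds and (3.5) yield

$$|\operatorname{Im}\langle\mathcal Sw,w\rangle|\le C\Xi^{\gamma/2}(\mathcal E+\|w\|^2)^{1/2}\|w\|. \tag{3.10}$$

*Conclusion.* The function $\tau_zw-w$ vanishes outside the support of $G$. Thus

$$\|\mathcal Tw\|\le\Lambda\|w\|+C\|w\|_\infty, \tag{3.11}$$

and (3.4) gives $\|\sigma\mathcal Tw\|\le C\|w\|$. Integration by parts gives $\operatorname{Re}\langle U_m\cdot\nabla w,w\rangle\le C\|w\|^2$. For $R$ large, $\operatorname{Re}\lambda_\theta\in[1/2,3/2]$ and $|\operatorname{Im}\lambda_\theta|\le C\Xi^{-\gamma/2}$. By (3.6) and (3.10),

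$$\operatorname{Re}\langle L_\theta w,w\rangle\le-\tfrac18\mathcal E+C(\mathcal E+\|w\|^2)^{1/2}\|w\|+C\|w\|^2\le C\|w\|^2.\qquad\square$$

### 3.3. Averaging over clocks

Fix $\theta_0>0$ such that $|\theta\cdot k|\le1/2$ whenever $|\theta|\le\theta_0$. For real $\theta$ in this ball,

$$s_\theta(u)=u+\theta\cdot\int_0^uk(t)\,dt$$

is an increasing diffeomorphism of $[0,T]$, because $k$ has mean zero. Let $u_\theta$ be its inverse. Using the same $W$ and $J$ for all $\theta$, define $Y^\theta$ by

$$dY^\theta_t=u_\theta'(t)\,U_m(u_\theta(t),Y^\theta_t)\,dt+\sum_jB_j(Y^\theta_t)\circ dW^j_t+G(Y^\theta_{t-})\,d(J_t+mt). \tag{3.12}$$

Then $Y^0=Y$. Since $s_\theta'=\lambda_\theta$, the process $u\mapsto Y^\theta_{s_\theta(u)}$ has generator $L_\theta(u)$ with $\sigma=1$.

From now on $|\sigma|=\Xi^{-d'/2}$. Put $F(x,g)=\chi(x,Rg)e^{i\xi\cdot x}$. Let $N_u$ be the number of jumps larger than $\rho$ in $(s_\theta(u),T]$, and set

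$$w_\theta(u,y)=E\big[\sigma^{N_u}F(Y^\theta_T)\,\big|\,Y^\theta_{s_\theta(u)}=y\big].$$

By (S2), $w_\theta$ solves $\partial_uw_\theta+L_\theta w_\theta=0$ with $w_\theta(T)=F$, and $\|\nabla^pw_\theta(u)\|_\infty\le C_pR^p$ for every $p$. It is supported in a fixed compact set, because $Y^\theta$ does not move when started outside the support of the coefficients.

**Lemma 3.3.** *Let $p\ge1$. Let $\psi$ be a smooth function supported in the unit ball of $\mathbb R^n$, with integral one and vanishing moments of orders $1,\dots,p-1$. Then*
$$\sup_y\Big|w_0(0,y)-\int\psi(\theta)\,w_{\varepsilon\theta}(0,y)\,d\theta\Big|\le C_p\,\Xi^{d'/2}R^{-\eta p}.$$

*Proof.* Let $\Pi$ be the orthogonal projection onto $\mathcal H$. By Taylor's formula, (3.11) and the Sobolev embedding, $L_\theta(u)$ maps the Sobolev space $W^{p_0,2}$, $p_0=d'+2$, into $L^2$ with bounded norm. In particular, $\Pi L_\theta(u)$ is a bounded operator on $\mathcal H$. It is continuous in $u$ and affine in $\theta$. The linear ordinary differential equation

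$$\partial_u\tilde w_\theta+\Pi L_\theta\tilde w_\theta=0,\qquad\tilde w_\theta(T)=\Pi F,$$

therefore has an $\mathcal H$-valued solution that is entire in $\theta\in\mathbb C^n$. By Lemma 3.2 and Gronwall's inequality, its propagators are bounded by a constant for $|\theta|\le\Xi^{-\gamma/2}$.

As $\|F\|\le C$, Cauchy's estimates and (3.3) show that, for $|\theta|\le\varepsilon$, the function $\tilde w_\theta(0)$ differs from its Taylor polynomial of degree $p-1$ in $\theta$ by at most $C_pR^{-\eta p}$ in $L^2$. By the choice of $\psi$ and by (3.4), the asserted bound holds with $\tilde w$ in place of $w$.

It remains to compare $w_\theta$ and $\tilde w_\theta$ for real $|\theta|\le\varepsilon$. For every $p'\ge p_0$,

$$\|(1-\Pi)w_\theta(u)\|_{W^{p_0,2}}\le C_{p'}\,\Xi^{p_0}(R/\Xi)^{p'},$$

so this norm is $O(R^{-\infty})$. The difference $\Delta=\Pi w_\theta-\tilde w_\theta$ satisfies

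$$\partial_u\Delta+\Pi L_\theta\Delta=-\Pi L_\theta(1-\Pi)w_\theta,\qquad\Delta(T)=0.$$

Duhamel's formula gives $\|\Delta(0)\|=O(R^{-\infty})$. By (3.4) and the Sobolev embedding, $\|w_\theta(0)-\tilde w_\theta(0)\|_\infty=O(R^{-\infty})$. $\square$

### 3.4. Completion of the proof of Theorem 3.1

Let $(X^\theta,\Gamma^\theta/R)$ solve (3.12) without the cutoff in $g$, starting from $(x,0)$. The pair $(X^\theta,\Gamma^\theta)$ depends on $\xi$ only through the bounded vector $m$, and it equals $(X,\Gamma)$ for $\theta=0$. By (S2), $\sup_t|\Gamma^\theta_t|$ has bounded moments of all orders. Hence the cutoff is active only with probability $O(R^{-\infty})$, and

$$w_\theta(0,(x,0))=E\big[\sigma^N\chi(X^\theta_T,\Gamma^\theta_T)\,e^{i\xi\cdot X^\theta_T}\big]+O(R^{-\infty}). \tag{3.13}$$

The first component satisfies

$$dX^\theta_t=u_\theta'(t)f_m(X^\theta_t)\,dt+b(X^\theta_t)\circ dW_t+c(X^\theta_{t-})\,d(J_t+mt).$$

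We have $\partial_\theta u_\theta'|_{\theta=0}=-k$. Differentiating the equation and comparing with (3.1), we find

$$\partial_\theta X^\theta_T\big|_{\theta=0}=-\Gamma_T[m]. \tag{3.14}$$

Fix $p$ and $\psi$ as in Lemma 3.3. Let $S$ be one plus the supremum, over $|\theta|\le\theta_0$, of the $\theta$-derivatives of $(X^\theta_T,\Gamma^\theta_T)$ of orders $1,\dots,p+1$. By (S2) and the Sobolev embedding, all moments of $S$ are bounded uniformly in $x$ and $R$.

Put $\omega=\xi/R$. The support of $\chi$ is compact, and $\operatorname{dist}(m,M)\to0$ as $R\to\infty$. Hence there is $c_0>0$ such that $|g[m]^\top\omega|\ge2c_0$ on the support of $\chi$, for all large $R$.

Consider the amplitude and the phase

$$A(\theta)=\psi(\theta)\,\chi(X^{\varepsilon\theta}_T,\Gamma^{\varepsilon\theta}_T),\qquad h(\theta)=\varepsilon^{-1}\,\omega\cdot(X^{\varepsilon\theta}_T-X_T).$$

By (3.14),

$$\nabla h(\theta)=-\Gamma^{\varepsilon\theta}_T[m]^\top\omega+O(\varepsilon S).$$

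On the event $\{S\le\varepsilon^{-1/2}\}$, and for $R$ large, we therefore have $|\nabla h|\ge c_0$ on the support of $A$. The derivatives of $A$ and $\nabla h$ up to order $p$ are bounded by a constant times a power of $S$. Integrate by parts $p$ times with the operator $(i\varepsilon R)^{-1}|\nabla h|^{-2}\,\nabla h\cdot\nabla$, which fixes $e^{i\varepsilon Rh}$. By (3.3), on this event

$$\Big|\int A(\theta)\,e^{i\varepsilon Rh(\theta)}\,d\theta\Big|\le C_pS^{C_p}R^{-\eta p}.$$

The complementary event has probability $O(R^{-\infty})$. The factor $\sigma^Ne^{i\xi\cdot X_T}$ does not depend on $\theta$ and has modulus at most one. Combining these facts with (3.13) and Lemma 3.3 gives

$$\big|E_x\big[\sigma^N\chi(X_T,\Gamma_T)\,e^{i\xi\cdot X_T}\big]\big|\le C_p\,\Xi^{d'/2}R^{-\eta p},\qquad|\sigma|=\Xi^{-d'/2}.$$

The expectation is a power series in $\sigma$. By Cauchy's formula, the coefficient of $\sigma^\ell$ is at most $C_p\,\Xi^{(\ell+1)d'/2}R^{-\eta p}$. Since $p$ is arbitrary, (3.2) follows.

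For each $\xi$, the expectation in (3.2) is continuous in $x$ by (S1). Fourier inversion now shows that the part of $Q(x,\cdot)$ coming from $\{N=\ell\}$ has a density that is jointly continuous in $x$ and the terminal point. This density is supported in a fixed compact set, so it is continuous in $x$ as an element of $L^1$. The sum over $\ell$ converges in total variation, uniformly in $x$, because its tail has mass at most $P(N>\ell)$. $\square$

## 4. Proofs of Theorem 2.5 and Corollary 2.6

### 4.1. Nondegeneracy from the degree

In this subsection we work with $X^\circ$ and write $X$ for it. Call a set *invariant* if the process started in it lies in it almost surely at each time.

The set $D$ is closed, and by definition it is contained in every nonempty closed invariant set. It is also invariant. Indeed, if $y\in D$ and an open set $O$ meets the support of $P_t(y,\cdot)$, then $\{y':P_t(y',O)>0\}$ is a neighbourhood of $y$. This neighbourhood can be reached from every point, and hence so can $O$. We conclude that

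$$\text{the only nonempty closed invariant subset of }D\text{ is }D\text{ itself.} \tag{4.1}$$

Let $\Phi_t$ be the matrix solution of (3.1) without the source term and with $\Phi_0=I$. By Assumption 2.2 and the compensation formula, almost surely none of its jump factors $I+\partial_x(c(X_{t-})\Delta J_t)$ is singular. Hence $\Phi_t$ is almost surely invertible for all $t$. Define the right-continuous process

$$H_t=\Phi_t^{-1}\,(v_0,v_1,\dots,v_{r''})(X_t),$$

with values in the $d\times(1+r'')$ matrices. With $\hat m=(1,-m)$ we have $H_t\hat m=\Phi_t^{-1}f_m(X_t)$. By variation of constants,

$$\text{the }i\text{th column of }\Gamma_T[m]\text{ is }\ \Phi_T\int_0^Tk_i(t)\,H_t\hat m\,dt. \tag{4.2}$$

Given the past $\mathcal F_t$, the Markov property yields

$$H_{t+s}=\Phi_t^{-1}H'_s,\qquad s\ge0, \tag{4.3}$$

where $H'$ has the law of $H$ started from $X_t$.

For $m\in M$ define the linear subspace

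$$\mathcal N^m_x=\{\zeta\in\mathbb R^d:\ \zeta\cdot H_t\hat m=\zeta\cdot f_m(x)\ \ P_x\text{-a.s. for every }t\ge0\}.$$

**Lemma 4.1.** *Under Assumptions 2.2 and 2.3, $\mathcal N^m_x=\{0\}$ for all $x\in D$ and $m\in M$.*

*Proof.* Fix $m$ and drop it from the notation. By (S1), applied to $(X,\Phi)$, the matrix $H_t$ is continuous in probability as a function of the starting point. Hence the set $\{(x,\zeta):\zeta\in\mathcal N_x\}$ is closed. Applying (4.3) to a basis of $\mathcal N_x$, first for rational $s$ and then for all $s$ by right continuity, gives

$$\Phi_t^{-\top}\mathcal N_x\subset\mathcal N_{X_t}\qquad P_x\text{-a.s.} \tag{4.4}$$

Let $r$ be the maximum of $\dim\mathcal N_x$ over $x\in D$. The set of points of $D$ where it is attained is closed, as one sees by taking limits of orthonormal bases. It is invariant by (4.4). By (4.1), it equals $D$.

Thus $x\mapsto\mathcal N_x$ maps $D$ into the compact Grassmannian of $r$-planes and has a closed graph. It is therefore continuous. Moreover, equality holds in (4.4) for $x\in D$.

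Next consider the closed set

$$Z=\{x\in D:\ f(x)\perp\mathcal N_x\}.$$

It is nonempty, because $f$ has a zero in the ball $\mathbb B$ of Assumption 2.3. It is also invariant. Indeed, if $x\in Z$, then almost surely each element of $\mathcal N_{X_t}$ has the form $\Phi_t^{-\top}\zeta$ with $\zeta\in\mathcal N_x$, and

$$\Phi_t^{-\top}\zeta\cdot f(X_t)=\zeta\cdot H_t\hat m=\zeta\cdot f(x)=0.$$

By (4.1), $Z=D$.

Suppose that $r\ge1$. A continuous vector bundle over a ball is trivial. So there is a continuous unit vector field $e$ on $\mathbb B$ with $e(x)\in\mathcal N_x$, and hence $e\cdot f=0$. For $\epsilon>0$ the field $f+\epsilon e$ has no zero in $\mathbb B$, since $e\cdot(f+\epsilon e)=\epsilon$. But for small $\epsilon$ it has the same nonzero degree as $f$. This contradiction shows that $r=0$. $\square$

**Lemma 4.2.** *For each $x_0\in D$ there are $T$, $n$ and $k$ such that $P_{x_0}(\Gamma_T\in\mathcal O)>0$.*

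*Proof.* Give the space of $d\times(1+r'')$ matrices the inner product $A:A'=\operatorname{trace}(A^\top A')$. Let

$$\mathcal K_t=\{A:\ A:H_u\text{ is constant for }u\in[0,t]\}.$$

This is an $\mathcal F_t$-measurable random subspace that decreases with $t$. Let $j$ be the smallest integer such that $P_{x_0}(\dim\mathcal K_t=j)>0$ for some $t\ge0$. Fix such a $t$, and put $\Omega_0=\{\dim\mathcal K_t=j\}$. By minimality, $\mathcal K_{t+s}=\mathcal K_t$ for all $s\ge0$, almost surely on $\Omega_0$.

Condition on $\mathcal F_t$ and use (4.3). For almost every past in $\Omega_0$, and for every $A\in\mathcal K_t$, the process $A:\Phi_t^{-1}H'_s$ is almost surely constant in $s$. If $A=\zeta\hat m^\top$ with $m\in M$, this says that $\Phi_t^{-\top}\zeta\in\mathcal N^m_{X_t}$. Since $X_t\in D$, Lemma 4.1 gives $\zeta=0$. So, almost surely on $\Omega_0$,

$$\zeta\hat m^\top\notin\mathcal K_t\qquad\text{for all }\zeta\ne0\text{ and }m\in M. \tag{4.5}$$

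Let $T=t+1$ and $k_i(u)=\cos(i\pi u/T)$ for $i\ge1$. The subspaces

$$\mathcal K^{(n)}=\Big\{A:\ \int_0^Tk_i(u)\,(A:H_u)\,du=0\ \text{ for }1\le i\le n\Big\}$$

decrease with $n$, and hence are eventually constant. If $A$ belongs to all of them, then $A:H_u$ is constant almost everywhere on $[0,T]$. By right continuity, $A\in\mathcal K_t$.

Thus, for some nonrandom $n$, the event $\Omega_0\cap\{\mathcal K^{(n)}\subset\mathcal K_t\}$ has positive probability. On this event, (4.5) and (4.2) show that $\Gamma_T[m]$ has rank $d$ for every $m\in M$. $\square$

### 4.2. Proof of Theorem 2.5(a)

We return to the original process $X$ and fix $x_0\in D$. The conclusion of Lemma 4.2 holds for $X$ as well, because $X=X^\circ$ on $[0,T]$ on an independent event of positive probability. Choose $\chi$ in Theorem 3.1 so that $Q_0=Q(x_0,\cdot)$ has mass $\beta>0$. All the measures $Q(x,\cdot)$ are carried by one compact set $K_0$.

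Put $Q_{y,s}=\int P_s(y,dy')\,Q(y',\cdot)$, so that $Q_{y,s}\le P_{T+s}(y,\cdot)$. By Theorem 3.1 and (S1), there are an open set $O\ni x_0$ and $h>0$ such that

$$\|Q_{y,s}-Q_0\|_1\le\beta/4,\qquad y\in O,\ 0\le s\le h.$$

Consequently, for $y,y'\in O$ and $0\le s\le h$, the measure $\mu=Q_{y,0}\wedge Q_{y',s}$ satisfies

$$\mu(K_0)\ge\beta/2,\qquad\mu\le P_T(y,\cdot),\qquad\mu\le P_{T+s}(y',\cdot). \tag{4.6}$$

Since $x_0$ is accessible, lower semicontinuity shows that for each compact set $K$ there are times $t_1,\dots,t_L$ and $p>0$ with

$$\max_{i\le L}P_{t_i}(y,O)\ge p,\qquad y\in K. \tag{4.7}$$

It remains to synchronize these times. We use two elementary properties of the overlap. First, it does not decrease when the same Markov kernel is applied to both measures. Second, by convexity of the total variation norm,

$$\operatorname{ov}(\mu P_t,\mu'P_{t'})\ge\{\mu(O)\wedge\mu'(O)\}\inf_{y,y'\in O}\operatorname{ov}\big(P_t(y,\cdot),P_{t'}(y',\cdot)\big). \tag{4.8}$$

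Define

$$\alpha_j(t)=\inf\big\{\operatorname{ov}\big(P_t(y,\cdot),P_{t+s}(y',\cdot)\big):\ y,y'\in O,\ 0\le s\le jh\big\}.$$

This is nondecreasing in $t$. We claim that for every $j$ it is positive for large $t$. By (4.6), $\alpha_1(T)\ge\beta/2$.

Suppose that $\alpha_j(t)>0$, and let $y,y'\in O$. Write $s\le(j+1)h$ as $s_1+s_2$, with $0\le s_1\le h$ and $0\le s_2\le jh$. Take $\mu$ from (4.6) for the lag $s_1$, and use (4.7) with $K=K_0$. For some $i$ we have $\mu P_{t_i}(O)\ge p\beta/(2L)$. By (4.6) and (4.8),

$$\operatorname{ov}\big(P_{T+t_i+t}(y,\cdot),P_{T+t_i+t+s}(y',\cdot)\big)\ge\operatorname{ov}\big(\mu P_{t_i}P_t,\ \mu P_{t_i}P_{t+s_2}\big)\ge\frac{p\beta}{2L}\,\alpha_j(t).$$

Hence $\alpha_{j+1}(T+t+\max_it_i)>0$, which proves the claim.

Finally, let $K$ be any compact set and take $t_1,\dots,t_L$ and $p$ from (4.7). Choose $j$ with $jh\ge\max_it_i$, and $t$ with $\alpha_j(t)>0$. Two points $x,x'\in K$ are in $O$ with probability at least $p$ at times $t_i$ and $t_{i'}$ respectively, where we may suppose $t_i\ge t_{i'}$. By (4.8) with the lag $t_i-t_{i'}$,

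$$\operatorname{ov}\big(P_{t_i+t}(x,\cdot),P_{t_i+t}(x',\cdot)\big)\ge p\,\alpha_j(t).$$

The same bound then holds at the common time $t+\max_it_i$. $\square$

### 4.3. Proofs of Theorem 2.5(b) and Corollary 2.6

Part (b) follows from (a) by the argument of Hairer and Mattingly [11], which we recall. By Itô's formula and Fatou's lemma,

$$P_tV\le e^{-\kappa t}V+\kappa_1,\qquad\kappa_1=\kappa'/\kappa. \tag{4.9}$$

Choose $t$ with $e^{-\kappa t}\le1/4$ and so large that the overlap in (a) is at least some $\alpha>0$ on the compact set $\{V\le8\kappa_1\}$. Put $\epsilon=\alpha/(4\kappa_1)$ and

$$\mathsf d(x,y)=\mathbf 1_{x\ne y}\{2+\epsilon V(x)+\epsilon V(y)\}.$$

Take a maximal coupling of $P_t(x,\cdot)$ and $P_t(y,\cdot)$, where $x\ne y$.

- If $V(x)+V(y)\le8\kappa_1$, the expected distance is at most $2-\alpha\le(1-\alpha/2)\,\mathsf d(x,y)$.
- Otherwise it is at most $2+\epsilon\{V(x)+V(y)\}/2\le\frac{2+\alpha}{2+2\alpha}\,\mathsf d(x,y)$.

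Hence $P_t$ is a strict contraction for the norm $\|\cdot\|_{1+\epsilon V}$ on the probability measures that integrate $V$. Its fixed point $\pi$ is invariant for the whole semigroup, since each $\pi P_s$ is also a fixed point. Together with (4.9), this gives (1.2), and (1.2) implies uniqueness.

For Corollary 2.6, suppose that $X$ is irreducible. Then $D=\mathbb R^d$, so Theorem 2.5 applies. If $O$ is open and nonempty, right continuity shows that every $x$ has $P_t(x,O)>0$ for some rational $t$. Invariance of $\pi$ then gives $\pi(O)>0$. Conversely, (1.2) with $\operatorname{supp}\pi=\mathbb R^d$ clearly implies irreducibility. $\square$

## 5. A criterion for irreducibility

**Proposition 5.1.** *For any $r_0\in(0,\infty]$, the process $X^\circ$ is irreducible in each of the following cases.*

*(a) The noise pushes in every direction at every point.*

*(b) The state splits as $x=(x_1,x_2)$, and the first blocks of $b$ and $c$ vanish. At every point, the noise pushes in every direction $e=(e_1,e_2)$ with $e_2\ne0$. For every $x_1$ and $e_1\ne0$, there is $x_2$ with $e_1\cdot a_1(x_1,x_2)>0$, where $a_1$ is the first block of $a$.*

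*Proof.* Let $O$ be open and nonempty, and let $F$ be the set of points from which $X^\circ$ lies in $O$ with probability zero at every time. This set is closed, invariant and disjoint from $O$. We must show that it is empty. Suppose that it is not.

Take $y\notin F$ and a nearest point $x\in F$, and put $e=(y-x)/|y-x|$. We claim that the noise does not push in the direction $e$ at $x$.

Choose a smooth function $\varphi$, constant outside a compact set, that is positive exactly in the open ball of centre $y$ and radius $|y-x|$, and has $\varphi(x)=0$ and $\nabla\varphi(x)=e$. For $\epsilon>0$, the function $\varphi_\epsilon=\epsilon(\exp(\varphi/\epsilon)-1)$ is nonpositive on $F$ and vanishes at $x$. Let $\mathcal A^\circ$ be the generator of $X^\circ$. Since $F$ is invariant, Dynkin's formula gives

$$0\ge\mathcal A^\circ\varphi_\epsilon(x)=\mathcal A^\circ\varphi(x)+\frac{|b(x)^\top e|^2}{2\epsilon}+\int_{|z|\le r_0}(\varphi_\epsilon-\varphi)(x+c(x)z)\,\nu(dz).$$

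The function $\varphi_\epsilon-\varphi$ is nonnegative. As $\epsilon\to0$, it tends to $+\infty$ where $\varphi>0$, and to $|\varphi|$ elsewhere. By Fatou's lemma, three things follow:

- $b(x)^\top e=0$;
- $\int_{|z|\le r_0}|\varphi(x+c(x)z)|\,\nu(dz)<\infty$;
- $\varphi(x+c(x)z)\le0$ for $\nu$-almost every $z$ with $|z|\le r_0$.

Since $\varphi(x+c(x)z)=e\cdot c(x)z+O(|z|^2)$, these exclude conditions (i), (ii) and (iii) respectively. This proves the claim, and with it (a).

In case (b), the claim shows that every such $e$ has $e_2=0$. The function $\operatorname{dist}(\cdot,F)$ is Lipschitz. Outside $F$, its gradient is such a vector $e$ wherever it exists. On $F$, its gradient vanishes almost everywhere. So the function does not depend on $x_2$, and $F$ is the product of a proper closed set $F_1$ with the whole second factor.

Construct $x_1\in F_1$, $e_1$ and $\varphi$ as above for the set $F_1$, so that $\varphi$ depends on the first block only. For every $x_2$ we get

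$$0\ge\mathcal A^\circ\varphi(x_1,x_2)=e_1\cdot a_1(x_1,x_2),$$

contrary to the hypothesis. $\square$

*Proof of Corollary 2.7.* Let $V=(1+|x|^2)^{q/2}$. For large $|x|$ we have $a\cdot\nabla V\le-C^{-1}V$. Since $b$ and $c$ are bounded, the Wiener part and the jumps with $|z|\le1$ contribute $O(|x|^{q-2})$ to $\mathcal AV$. The ratio $|V(x+c(x)z)-V(x)|/V(x)$ is at most $C(1+|z|^q)$, and it tends to zero as $|x|\to\infty$. By dominated convergence, the large jumps contribute $o(V)$. Hence Assumption 2.4 holds.

Assumption 2.2 holds for a small $r_0$, because $\partial c$ is bounded. By Proposition 5.1(a), $D=\mathbb R^d$. Each $f_m$ differs from $a$ by a bounded field, so it points inward on large spheres. Thus Assumption 2.3 holds, and Theorem 2.5 applies. $\square$

*Proof of Corollary 2.8.* In [17] the process $J$ is centred. Passing to our normalization changes the drift by the bounded field $-c\int_{|z|>1}z\,\nu(dz)$, which does not affect the hypotheses of Corollary 2.7. Since $J_1$ has all moments, (1.2) holds with $V=(1+|x|^2)^{q/2}$ for every $q>0$. By (4.9), $\sup_tE|X_t|^q<\infty$ for every $q>0$.

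These two statements form the stability condition [17, Assumption 2.3]. By [17, Theorem 2.7], that condition and the four assumed ones imply the asserted convergence. $\square$
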